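\documentclass[english]{article}

\usepackage{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\id}{{\rm id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gl}{{\rm Gl}}
\renewcommand{\O}{{\cal O}}
\newcommand{\PN}[1]{{\mathbb P}_{#1}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\KC}{{\mathbb C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fsp}{{\mathfrak{sp}}}
\newcommand{\fcsp}{{\mathfrak{csp}}}

\numberwithin{equation}{section}
\newtheorem{lemma1}[equation]{}
\newenvironment{abs}{\begin{lemma1}\rm}{\end{lemma1}}
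\newenvironment{example}{\begin{lemma1}{\bf Example.}\rm}{\end{lemma1}}
\newenvironment{lemma}{\begin{lemma1}{\bf Lemma.}}{\end{lemma1}}
\newenvironment{theorem}{\begin{lemma1}{\bf Theorem.}}{\end{lemma1}}
\newenvironment{theorem2}[1]{\begin{lemma1}{\bf Theorem [#1].}}{\end{lemma1}}
\newenvironment{proposition}{\begin{lemma1}{\bf Proposition.}}{\end{lemma1}}
\newenvironment{proof}{\noindent {\em Proof}.}{\hfill $\Box$\par\medskip}
\newenvironment{proof2}[1]{\noindent {\em Proof of #1}.}{\hfill $\Box$\par\medskip}

\begin{document}

\title{Partially splitting jet sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $E$ be a vector bundle of rank $r$ on a compact complex manifold $X$ of dimension $n \ge 2$, and consider its $k$--th jet sequence
 \[0 \lra S^k\Omega_X^1\otimes E \lra J_k(E) \lra J_{k-1}(E) \lra 0, \qquad k > 1.\]
For $X$ K\"ahler, Jahnke and Radloff \cite{JR1} proved that a splitting of this sequence forces a holomorphic normal projective connection on $X$. Depending on the sign of $\det E$, they arrive at projective space, quotients of tori and ball quotients. The purpose of this note is to show that a small part of a splitting is already enough, and to determine exactly how small it may be.

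Define the {\em splitting rank} $s_k(E)$ to be the largest rank of a direct summand of $J_k(E)$ which is contained in $S^k\Omega_X^1\otimes E$. Put $d_j = \rk S^j\Omega^1_X = \binom{n+j-1}{j}$. The hypothesis of \cite{JR1} then reads $s_k(E) = rd_k$.

\vspace{0.2cm}

\noindent {\bf Theorem A.} {\em Let $X$ be a compact complex manifold of dimension $n \ge 2$ and $E$ a vector bundle of rank $r$ such that
 \[s_k(E) > r(d_k - d_{k-2})\]
for some $k>1$. Then $X$ carries a holomorphic normal projective connection. If in addition $s_k(E) > rd_k - d_{k-1}$, which is automatic for $r=1$, then the whole $k$--th jet sequence splits. If $X$ is K\"ahler, the first inequality alone implies:
 \begin{enumerate}
  \item if $X$ contains a rational curve, for instance if $X$ is projective and $K_X$ is not nef, then $X \simeq \PN{n}$,
  \item if $c_1(X) = 0$, then $X$ is an \'etale quotient of a torus,
  \item if $K_X$ is ample, then $X$ is a ball quotient.
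 \end{enumerate}}

\noindent The bound is optimal for all $n$, $k$ and $r$: equality holds for $\O(k-1)^{\oplus r}$ on the hyperquadric (Example~\ref{lines}). The required proportion $1 - d_{k-2}/d_k$ of $S^k\Omega^1_X \otimes E$ tends to zero like $2(n-1)/k$. On a surface, a summand of rank $2r+1$ suffices for every $k$, out of a total of $(k+1)r$. When the second inequality holds as well, all the conclusions of \cite{JR1} about $E$ apply too.

What happens below the bound? On a product of $k$ arbitrary manifolds one has $s_k(\O_X) > 0$ (Example~\ref{sharp}). But once decompositions of the tangent bundle are excluded, no bound is needed at all, and the only new models are the Hermitian symmetric spaces of higher rank:

\vspace{0.2cm}

\noindent {\bf Theorem B.} {\em Let $X$ be a compact complex manifold of dimension $n \ge 2$ whose tangent bundle remains indecomposable on all finite \'etale covers. Suppose that
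 \[s_k(E) > 0\]
for some vector bundle $E$ and some $k > 2$. Then $X$ carries a holomorphic normal projective connection, or a finite \'etale cover of $X$ carries a holomorphic structure modelled on an irreducible compact Hermitian symmetric space of rank $\ge 2$. If $X$ is K\"ahler, then
 \begin{enumerate}
  \item if $X$ contains a rational curve, $X$ is an irreducible Hermitian symmetric space of compact type,
  \item $c_1(X) \not= 0$,
  \item if $K_X$ is ample, $X$ is covered by an irreducible bounded symmetric domain.
 \end{enumerate}
The same is true for $k = 2$, provided that $X$ is K\"ahler, $c_1(X) \not= 0$ and $T_X$ is polystable for some K\"ahler class.}

\vspace{0.2cm}

\noindent For $k=2$ the condition $c_1(X) \not= 0$ cannot be dropped, as K3 surfaces show. Conversely, all the manifolds in 1.) and 3.) do occur. For example:

\vspace{0.2cm}

\noindent {\bf Corollary.} {\em Let $X$ be a projective manifold of dimension $\ge 2$ with $K_X$ or $-K_X$ ample, whose tangent bundle remains indecomposable on all finite \'etale covers. Then the universal cover of $X$ is Hermitian symmetric if and only if $s_k(E)>0$ for some vector bundle $E$ and some $k>2$.}

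\vspace{0.2cm}

The link between jets and projective geometry goes back to Biswas \cite{Bi}, who constructed splittings from a flat projective structure. Later work on projective connections includes the classification results of \cite{JR2} and \cite{BD} and the curvature characterization of \cite{WX}. We know of no earlier result on partial splittings. The contraction argument of \cite{JR1} needs the obstruction class to vanish, whereas here it is only annihilated by a projector about which nothing is known except its rank. We therefore pass to a minimal reductive structure group, for which every bundle map is a constant equivariant map plus a nilpotent error. The constant part is treated by linear algebra, and the error is removed with the help of the Atiyah class. Theorem~B may be regarded as a global holomorphic counterpart of the results of Rudakov \cite{Ru} and Terng \cite{Te} on invariant differential operators. We do not classify the manifolds for which equality holds in Theorem~A.


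\section{Connections and reductive structure groups}

We collect the facts which will be used later. For notation see \ref{notation}.

\begin{abs} \label{atiyah}
{\bf The Atiyah class.} (\cite{At}). Let $P$ be a principal bundle on $X$ with group $K$ and Lie algebra $\fk$. The differences of local holomorphic connections on $P$ form a cocycle, whose class
 \[a(P) \in H^1(X, \Omega^1_X \otimes \fk_X)\]
is the Atiyah class. It induces the Atiyah classes of all associated bundles. If $\nu$ is a global section of an associated vector bundle $W_X$, then
 \begin{equation} \label{natural}
  a(P) \cdot \nu = 0 \quad \mbox{in } H^1(X, \Omega_X^1 \otimes W_X),
 \end{equation}
since this cocycle is the coboundary of the local covariant derivatives of $\nu$. The class $a(T_X)$ can be computed with torsion free connections, so it is symmetric: $a(T_X) \in H^1(X, S^2\Omega^1_X \otimes T_X)$.
\end{abs}

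\begin{abs} \label{pc}
{\bf Projective connections.} (\cite{KO1}, \cite{BEG}). Let $V = \KC^n$. For $\Gamma \in S^2V^* \otimes V$ let $\tr\Gamma \in V^*$ be the form $u \mapsto \tr \Gamma(u, \cdot)$. There is a decomposition into irreducible $\Gl(V)$--modules
 \[S^2V^* \otimes V = \iota(V^*) \oplus U, \qquad \iota(\varphi)(u,v) = \varphi(u)v + \varphi(v)u, \qquad U = \ker(\tr).\]
Elements of $\iota(V^*)$ are called {\em pure trace}. They are the tensors for which $\Gamma(v,v) \in \KC v$ for all $v$. Accordingly we write
 \[a(T_X) = \iota(c) + w, \qquad c \in H^1(X, \Omega^1_X), \quad w \in H^1(X, U_X).\]
If $X$ is compact K\"ahler, $c$ is a non--zero multiple of $c_1(X)$. The manifold $X$ has a {\em holomorphic (normal) projective connection} if and only if $w = 0$, that is, if there are local torsion free connections whose differences are pure trace. A class in coherent cohomology vanishes if its pull back to a finite \'etale cover does. So the condition may be checked on such a cover.

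Let $Y \to X$ be the $\KC^*$--bundle of non--zero vectors in $K_X$, and let $\xi$ be $n+1$ times the generator of the $\KC^*$--action. By a construction of T.Y.~Thomas (see \cite{BEG} or \cite{CS}, \S 5.2), a projective connection on $X$ determines a $\KC^*$--invariant torsion free holomorphic connection on $T_Y$ with $\nabla \xi = \id$.
\end{abs}

\begin{abs} \label{hss}
{\bf Hermitian symmetric structures.} Let $M$ be an irreducible Hermitian symmetric space of compact type. If $M$ has rank $\ge 2$, an {\em $M$--structure} on $X$ is a holomorphic reduction of $T_X$ to the linear isotropy group of ${\rm Aut}^0(M)$. By a $\PN{n}$--structure we shall simply mean a projective connection. No flatness is assumed.

For a Lie algebra $\fg \subset \fgl(V)$ let $\fg^{(1)} = (V^* \otimes \fg) \cap (S^2V^* \otimes V)$ be its first prolongation. The following classification can be found in \cite{KN}.
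\end{abs}

\begin{theorem2}{Cartan; Kobayashi, Nagano} \label{cartan}
 Let $\fg \subset \fgl(V)$ be irreducible with $\fg^{(1)} \not= 0$. Then $\fg$ is one of $\fgl(V)$, $\fsl(V)$, $\fcsp(V)$, $\fsp(V)$, or the linear isotropy algebra of an irreducible compact Hermitian symmetric space of rank $\ge 2$.
\end{theorem2}

Here $\fsl(V)^{(1)} = U$. For $n \ge 4$ we have $\fcsp(V)^{(1)} = \fsp(V)^{(1)} \simeq S^3V^*$, and this module is contained in $U$.

\begin{theorem2}{Biswas, McKay; Kobayashi, Ochiai} \label{unif}
 Let $X$ be a compact K\"ahler manifold with an $M$--structure. If $X$ contains a rational curve, then $X \simeq M$. If $c_1(X) = 0$, then $X$ is covered by a torus. If $K_X$ is ample, then $X$ is covered by the bounded symmetric domain dual to $M$.
\end{theorem2}

In the last two cases $X$ is K\"ahler--Einstein by Aubin and Yau, and the statement is that of \cite{KO1} and \cite{KO2}. For the first, write $M = G/Q$ with $Q$ maximal parabolic. An $M$--structure defines a holomorphic Cartan geometry modelled on $G/Q$ (\cite{CS}, \S 4.1). By \cite{BM}, in the presence of a rational curve this geometry is lifted from one of lower dimension, modelled on some $G/Q'$ with $Q \subsetneq Q'$. Hence $Q' = G$ and $X \simeq G/Q$. For uniruled projective $X$ and rank $\ge 2$ this is due to Hwang and Mok \cite{HM}.

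\begin{abs} \label{minimal}
{\bf Minimal reductions.} Let $X$ be compact and $E$ a vector bundle with typical fibre $F$. Consider all finite \'etale covers of $X$ and, on each of them, all holomorphic reductions of the pair $(T_X, E)$ to a reductive algebraic subgroup $K \subset \Gl(V) \times \Gl(F)$. Choose one with $\dim K$ minimal. After a further cover, $K$ is connected. We replace $X$ by this cover and call the resulting principal $K$--bundle $P$ a {\em minimal reduction}. It admits no reduction to a proper reductive subgroup of $K$.

Let $W$ and $W'$ be $K$--modules and $f: W_X \to W'_X$ any holomorphic bundle map. The equivariant projection $\Hom(W,W') \to \Hom_K(W,W')$ turns $f$ into a holomorphic function on $X$, hence into a constant
 \[f_0 \in \Hom_K(W,W').\]
The next lemma is known in various forms. The idea goes back to Bogomolov's study of unstable sections \cite{Bo}; compare the reductive envelopes of Andr\'e, Kahn and O'Sullivan (\cite{AK}, \cite{OS}).
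\end{abs}

\begin{lemma} \label{mult}
 For a minimal reduction, $(gf)_0 = g_0f_0$ for all composable bundle maps. If $f$ is an endomorphism, then $\tr f = \tr f_0$, and $f$ is invertible if $f_0 = \id$.
\end{lemma}

\begin{proof}
Let $W$ be a module with $W^K = 0$, and regard a section of $W_X$ as an equivariant map $s: P \to W$. Invariant polynomials in $s$ are constant, as $X$ is compact. So $s$ takes values in one fibre of $W \to W/\!\!/K$. This fibre contains a unique closed orbit $K/H$, the group $H$ is reductive, and the fibre admits an equivariant morphism to $K/H$ by Luna's slice theorem (\cite{Lu}, III.1). This reduces $P$ to $H$. Hence $H = K$, and the closed orbit is $\{0\}$. In other words, every invariant polynomial without constant term vanishes on $s$.

Apply this to $s = (g - g_0, f - f_0)$. We get $((g-g_0)(f-f_0))_0 = 0$, which is the first claim. The trace is an invariant linear form, so $\tr f = \tr f_0$. If $f_0 = \id$, all powers of $f - \id$ therefore have trace zero, and $f - \id$ is nilpotent.
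\end{proof}

\begin{abs} \label{support}
{\bf The support of a class.} For a minimal reduction and $x \in H^1(X, W_X)$ put
 \[\supp(x) = \bigcap_f \ker f_0 \subset W,\]
where $f: W_X \to W'_X$ runs through all bundle maps with $f(x) = 0$, and $W'$ through all $K$--modules. This is a submodule of $W$. Taking a finite direct sum, we find a single $f$ with $f(x) = 0$ and $\ker f_0 = \supp(x)$.
\end{abs}

\begin{lemma} \label{recover}
 Let $q: W \to W''$ be $K$--linear and injective on $\supp(x)$. Then $x = \mu(q(x))$ for a bundle map $\mu: W''_X \to W_X$ such that $\mu_0$ takes values in $\supp(x)$. In particular, $\supp(x) = 0$ implies $x = 0$.
\end{lemma}

\begin{proof}
Take $f$ as above and a $K$--linear map $\sigma: W'' \to \supp(x)$ with $\sigma q = \id$ on $\supp(x)$. Then $\id - \sigma q = hf_0$ for some $K$--linear $h$. The endomorphism $g = hf + \sigma q$ satisfies $g_0 = \id$ and $g(x) = \sigma q(x)$. By Lemma~\ref{mult} we may put $\mu = g^{-1}\sigma$, and $\mu_0 = \sigma$. For the last claim take $q = 0$.
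\end{proof}

\begin{abs} \label{notation}
{\bf Notation and conventions.} Manifolds and their covers are connected, $n = \dim X \ge 2$, and $k > 1$. Bundles, connections and splittings are holomorphic. Modules over algebraic groups are rational and of finite dimension, and $W_X$ denotes the bundle associated to the module $W$. Thus $V_X = T_X$ and $F_X = E$. Elements of $S^jV^* \otimes F$ are viewed as homogeneous polynomials on $V$ with values in $F$. For $u \in V$ and $\ell \in V^*$, the endomorphism $v \mapsto \ell(v)u$ is written $u \otimes \ell$.
\end{abs}


\section{Partially splitting jet sequences}

For $\Gamma \in S^2V^* \otimes V$ and $A \in V^* \otimes \End(F)$ define
 \begin{gather*}
  \Phi(\Gamma, A): S^{k-1}V^* \otimes F \lra S^kV^* \otimes F,\\
  (\Phi(\Gamma,A)p)(v) = A(v)p(v) - \tfrac12\, dp_v(\Gamma(v,v)).
 \end{gather*}
Suppose that a Lie algebra $\fk$ acts on $V$ and $F$, and that $\alpha \in V^* \otimes \fk$. Then $\Gamma_\alpha$ denotes the symmetric tensor with $\Gamma_\alpha(v,v) = \alpha(v)v$. We abbreviate $\Phi(\alpha) = \Phi(\Gamma_\alpha, A)$, where $A(v)$ is the action of $\alpha(v)$ on $F$.

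Let $X$ be compact. Pass to a minimal reduction and decompose $F = \bigoplus F_j$ into irreducible $K$--modules. Let $\fk_j$ be the image of $\fk$ in $\fgl(V) \oplus \fgl(F_j)$, let $a_j$ be the image of $a(P)$ in $H^1(X, (V^* \otimes \fk_j)_X)$, and put
 \[\Sigma_j = \supp(a_j) \subset V^* \otimes \fk_j, \qquad
   C_j = \sum_{\alpha \in \Sigma_j} {\rm im}\, \Phi(\alpha) \subset S^kV^* \otimes F_j.\]
Passing to a cover does not decrease $s_k(E)$. Both theorems of the introduction rest on the following result.

\begin{theorem} \label{main}
 In this situation:
 \begin{enumerate}
  \item $s_k(E) \le \sum_j \codim C_j$.
  \item $\alpha(u)v = \Gamma_\alpha(u,v)$ for all $\alpha \in \Sigma_j$ and $u,v \in V$.
  \item If $X$ has no projective connection, then for each $j$ one of the following holds:
   \begin{enumerate}
    \item $C_j \supset V' \cdot S^{k-1}V^* \otimes F_j$ for a non--zero submodule $V' \subset V^*$,
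    \item $\alpha \mapsto \Gamma_\alpha$ is injective on $\Sigma_j$, and some $\Gamma_\alpha$ with $\alpha \in \Sigma_j$ is not pure trace.
   \end{enumerate}
 \end{enumerate}
\end{theorem}

We begin with the obstruction class used in \cite{JR1}. Restricting the extension class of the $k$--th jet sequence to $S^{k-1}\Omega^1_X \otimes E \subset J_{k-1}(E)$ gives
 \[b(E) \in H^1\big(X, \Hom(S^{k-1}\Omega^1_X \otimes E, S^k\Omega^1_X \otimes E)\big).\]
A pair of local connections on $T_X$ and $E$ defines a local retraction of $J_k(E)$ onto $S^k\Omega^1_X \otimes E$. Namely, restrict a section to the geodesic $\gamma_v(\tau)$ with initial velocity $v$, express it in a parallel frame, and take the coefficient of $\tau^k$. Change the connections by $(\Gamma, A)$. Up to terms of higher order, $\gamma_v(\tau)$ changes by $-\frac12\tau^2\Gamma(v,v)$, and the coordinates of a section in the parallel frame are multiplied by $1 + \tau A(v)$. For a section vanishing to order $k-1$ with leading term $p$, the coefficient of $\tau^k$ thus changes by $\Phi(\Gamma,A)p$. With the appropriate sign convention for extension classes,
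 \begin{equation} \label{obs}
  b(E) = \Phi(a(T_X), a(E)).
 \end{equation}

\begin{lemma} \label{rank}
 Let $\dim F = r$. If $\Gamma$ is not pure trace, then $\rk \Phi(\Gamma,A) \ge rd_{k-2}$. If $\Gamma = \iota(\varphi)$, then either $A = (k-1)\varphi \cdot \id$ and $\Phi(\Gamma,A) = 0$, or $\rk \Phi(\Gamma,A) \ge d_{k-1}$.
\end{lemma}

\begin{proof}
Put $Z(v) = \frac12\Gamma(v,v)$. In the first case choose $v_0$ with $Z(v_0) \not\in \KC v_0$, and $\ell \in V^*$ with $\ell(v_0) = 0$ and $\ell(Z(v_0)) \not= 0$. Then $\ell$ does not divide $\ell(Z)$. If $p = \ell^mp'$ with $m \ge 1$ and $p'$ not divisible by $\ell$, we have
 \[\Phi(\Gamma,A)p \equiv -m\,\ell^{m-1}\ell(Z)\,p' \not\equiv 0 \pmod{\ell^m}.\]
So $\Phi(\Gamma,A)$ is injective on $\ell \cdot S^{k-2}V^* \otimes F$.

In the second case, by Euler's formula, $\Phi(\Gamma,A)$ is multiplication by $A' = A - (k-1)\varphi\cdot\id$. If $A'e \not= 0$ for some $e \in F$, it is injective on $S^{k-1}V^* \otimes e$.
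\end{proof}

It turns out that $b(E)$ is the only obstruction. The implication from 1.) to 3.) below is due to Jahnke and Radloff. The converse extends Biswas' splitting to the curved case; the operator we construct is a first Bernstein--Gelfand--Gelfand operator in the sense of \cite{CSS}, coupled to a connection.

\begin{proposition} \label{crit}
 For a vector bundle $E$ on a complex manifold $X$, not necessarily compact, the following are equivalent:
 \begin{enumerate}
  \item the $k$--th jet sequence of $E$ splits,
  \item $b(E) = 0$,
  \item $X$ has a projective connection and $a(E) = (k-1)\, c \cdot \id_E$.
 \end{enumerate}
\end{proposition}

\begin{proof}
Clearly 1.) implies 2.). The map $\Phi$ is equivariant for the reductive group $\Gl(V) \times \Gl(F)$, so its image is a direct summand. By Lemma~\ref{rank} its kernel consists of the pairs $(\iota(\varphi), (k-1)\varphi\cdot\id)$. By (\ref{obs}), conditions 2.) and 3.) therefore both say that there are local pairs $(\nabla, \nabla^E)$, with $\nabla$ torsion free, whose differences lie in $\ker\Phi$.

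Assume that such pairs are given. For a local volume form $\eta$ there is a unique modification $(\nabla^\eta, \nabla^{E,\eta})$ by a section of $\ker \Phi$ with $\nabla^\eta\eta = 0$. Replacing $\eta$ by $h\eta$ adds $\frac{k-1}{n+1}\,d\log h$ to $\nabla^{E,\eta}$. Write the points of the bundle $Y$ of \ref{pc} as $y\eta$. Then
 \[\nabla^{E,\eta} + \tfrac{k-1}{n+1}\, d\log y\]
is a globally defined connection on the pull back of $E$ to $Y$. Use it together with the Thomas connection. For a local section $s$ of $E$ and $u \in T_Y$, let $Ds(u)$ be the coefficient of $\tau^k$ in the expansion of $s$ along the geodesic $\gamma_u$ in a parallel frame $e(\tau)$. This is a homogeneous polynomial of degree $k$ in $u$, and it is $\KC^*$--invariant. We claim that $Ds(u + \lambda\xi) = Ds(u)$.

Let $z \cdot$ denote the flow of $\xi$ at time $\log z$. On the surface $z \cdot \gamma_u(t)$ we have $\xi = z\partial_z$ and
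 \[\nabla_{\partial_t}\partial_t = 0, \qquad \nabla_{\partial_t}\xi = \nabla_\xi\partial_t = \partial_t, \qquad \nabla_\xi\xi = \xi.\]
Hence $(z, zt)$ are affine coordinates. So the geodesic with initial velocity $u + \lambda\xi$ is given by $z = 1 + \lambda\tau$, $zt = \tau$. The frame $z^{1-k}e(t)$ is parallel on the whole surface. If $s$ has the expansion $\sum s_it^i$ along $\gamma_u$, its expansion along the new geodesic is therefore
 \[\sum_i s_i\,\tau^i(1+\lambda\tau)^{k-1-i}.\]
The terms with $i<k$ are polynomials of degree at most $k-1$. So the coefficient of $\tau^k$ is $s_k$, as claimed. Consequently $D$ descends to a map $J_k(E) \to S^k\Omega^1_X \otimes E$, which is the identity on $S^k\Omega^1_X \otimes E$.
\end{proof}

In particular, if $\theta^{n+1} = K_X$ and the $k$--th jet sequence of $\theta^{1-k}$ splits for one $k>1$, then it splits for all $k>1$. This is part of the question raised in the introduction of \cite{JR1}.

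The next lemma removes the nilpotent error mentioned in the introduction.

\begin{lemma} \label{error}
 Let $X$ be compact with a minimal reduction. If $w = \nu(c)$ for a bundle map $\nu: \Omega^1_X \to U_X$ with $\nu_0 = 0$, then $w = 0$.
\end{lemma}

\begin{proof}
The map $\nu$ is a section of $W_X$ for $W = V \otimes U$. Consider the $\Gl(V)$--linear endomorphism
 \[\Theta: V^* \otimes W \lra V^* \otimes W, \qquad \Theta(\varphi \otimes x)(u) = \big(\varphi(u)\,\id + u \otimes \varphi\big) \cdot x,\]
where the dot is the action of $\fgl(V)$. Formula (\ref{natural}) for the class $a(T_X) = \iota(c) + w$ reads
 \[\Theta(c \otimes \nu) = -\,w \cdot \nu.\]
Since $\id \in \fgl(V)$ acts on $W$ by zero, $\Theta = -\sum_{i,j} E_{ji} \otimes E_{ij}$ in terms of the elementary matrices. Label highest weights so that $V^*$ has weight $(1,0,\dots,0)$. The Casimir operator acts on the module of highest weight $m$ by $\sum m_i(m_i + n+1-2i)$. Take an irreducible summand of $W$, and in its tensor product with $V^*$ the summand whose weight $m$ is obtained by raising the $i$--th entry by one. Comparing Casimir operators, we see that $-\Theta$ acts there by $m_i - i$. For the weight $m = (2,0,\dots,0,-1)$ of $U$, none of the numbers $m_i - i$ is zero.

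So $\Theta$ is invertible on the $U$--isotypic component of $V^* \otimes W$. The contraction $V^* \otimes W \to U$ can therefore be written as $L \circ \Theta$ with $L$ equivariant, and
 \[w = \nu(c) = L\Theta(c \otimes \nu) = -L(w \cdot \nu) = g(w).\]
Here $g$ is the endomorphism $\Gamma \mapsto -L(\Gamma \cdot \nu)$ of $U_X$. It depends linearly and equivariantly on $\nu$, hence $g_0 = 0$. By Lemma~\ref{mult}, $\id - g$ is invertible, and $w = 0$.
\end{proof}

\begin{proof2}{Theorem~\ref{main}}
1.) Let $N \subset S^k\Omega^1_X \otimes E$ be a direct summand of $J_k(E)$ of rank $s_k(E)$. Restricting a projection $J_k(E) \to N$ gives an idempotent endomorphism $f$ of $S^k\Omega^1_X \otimes E$. Since $f$ extends to $J_k(E)$, it annihilates the extension class. By Lemma~\ref{mult}, $f_0$ is idempotent with the same trace as $f$. Thus
 \begin{equation} \label{proj}
  f \circ b(E) = 0, \qquad \rk f_0 = s_k(E).
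 \end{equation}
Let $f^j$ be the restriction of $f$ to $(S^kV^* \otimes F_j)_X$. By (\ref{obs}) we have $b(E) = \bigoplus \Phi(a_j)$. So the bundle map $\alpha \mapsto f^j \circ \Phi(\alpha)$ annihilates $a_j$. By the definition of the support, $f^j_0 \circ \Phi(\alpha) = 0$ for $\alpha \in \Sigma_j$. Hence $f_0$ vanishes on $\bigoplus C_j$.

\vspace{0.2cm}

\noindent 2.) The $K$--linear map sending $\alpha$ to the tensor $\alpha(u)v - \alpha(v)u$ annihilates $a_j$, because $a(T_X)$ is symmetric. So it vanishes on $\Sigma_j$.

\vspace{0.2cm}

\noindent 3.) Let $\fk' \subset \fk_j$ be the kernel of the action on $V$. By 2.), the kernel of $\alpha \mapsto \Gamma_\alpha$ on $\Sigma_j$ is $\Sigma_j \cap (V^* \otimes \fk')$. Suppose that it is not zero. The reductive ideal $\fk'$ acts faithfully on $F_j$, so its centre consists of scalars by Schur's lemma. Hence $\fk'$ is a sum of ideals which are pairwise non--isomorphic irreducible $\fk'$--modules. As $\fk'$ acts trivially on $V^*$, the module $\Sigma_j$ contains $V' \otimes \fa$ for one of these ideals $\fa$ and a submodule $V' \not= 0$ of $V^*$. We have $\fa F_j = F_j$ by irreducibility, and $\Phi(\ell \otimes x)p = \ell \cdot xp$ for $x \in \fa$. This gives (a).

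Now suppose that $\alpha \mapsto \Gamma_\alpha$ is injective on $\Sigma_j$ but (b) fails. Then all these $\Gamma_\alpha$ are pure trace, and $q(\alpha) = \frac{1}{n+1}\tr\Gamma_\alpha$ is injective on $\Sigma_j$. Since $q(a_j) = c$, Lemma~\ref{recover} gives $a_j = \mu(c)$, where $\mu_0$ takes values in $\Sigma_j$. Let $\nu$ be the composition of $\mu$ with the map sending $\alpha$ to the $U$--component of $\Gamma_\alpha$. Then $w = \nu(c)$ and $\nu_0 = 0$. By Lemma~\ref{error}, $X$ has a projective connection.
\end{proof2}


\section{Classification}

\begin{proof2}{Theorem A}
Pass to a minimal reduction and assume that there is no projective connection. Put $r_j = \dim F_j$. In case (a) of Theorem~\ref{main} we have $\dim C_j \ge r_jd_{k-1} \ge r_jd_{k-2}$. In case (b) we have $\dim C_j \ge r_jd_{k-2}$ by Lemma~\ref{rank}. Hence
 \[s_k(E) \le \sum_j r_j(d_k - d_{k-2}) = r(d_k - d_{k-2}),\]
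a contradiction. So the cover, and therefore the original manifold, has a projective connection. Statements 1.) to 3.) follow from Theorem~\ref{unif}, together with Mori's theorem that a projective manifold with $K_X$ not nef contains a rational curve.

Assume now that also $s_k(E) > rd_k - d_{k-1}$, and that $b(E) \not= 0$ on the cover. By Lemma~\ref{recover} there is a non--zero $\psi \in \supp(b(E))$. By (\ref{obs}), the quotient map modulo the image of $\Phi$ annihilates $b(E)$. So $\psi = \Phi(\Gamma,A)$ for some $\Gamma$ and $A$. By (\ref{proj}) we have $f_0 \circ \psi = 0$, and Lemma~\ref{rank} gives
 \[s_k(E) = \rk f_0 \le rd_k - \min(rd_{k-2}, d_{k-1}).\]
This contradicts one of the two inequalities. Thus $b(E)$ vanishes on the cover, hence on $X$, and the sequence splits by Proposition~\ref{crit}.
\end{proof2}

For Theorem~B we need to know that $C_j$ is the whole space when the structure group is large. The following lemma is a form of Rudakov's bound for the degree of singular vectors (\cite{Ru}). We include a direct proof.

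\begin{lemma} \label{span}
 Let $\fs = \fsl(V)$ or $\fsp(V)$ and $k \ge 3$, or let $\fs = \fgl(V)$ and $k \ge 2$. Let $\rho$ be a representation of $\fs$ on $F$. Then the images of the maps $\Phi(\alpha)$, $\alpha \in \fs^{(1)}$, span $S^kV^* \otimes F$.
\end{lemma}

\begin{proof}
Let $\pi$ be the action of $\fgl(V)$ on the polynomial factor, so that $\pi(u \otimes \ell) = -\ell\,\partial_u$. Put $R = \rho + \frac12\pi$. If $x = u \otimes \ell$ lies in $\fs$, then $\alpha = \ell \otimes x$ lies in $\fs^{(1)}$, and
 \[\Phi(\alpha)p = \ell \cdot R(x)p = \big(R(x) + \tfrac12\ell(u)\big)(\ell p).\]
Let $\lambda$ be a linear form on $S^kV^* \otimes F$ which vanishes on all the images. We have to show that $\lambda = 0$.

If $\fs = \fsl(V)$, let $B: V^* \to V$ be any skew map. If $\fs = \fsp(V)$, let $B$ be the inverse of the symplectic form. In both cases put $u = B\ell$. If $\fs = \fgl(V)$, let $u$ be any fixed vector. For $e \in F$ consider the polynomial
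 \[\beta(m,\ell) = \lambda\Big(\big(R(u \otimes \ell) + \tfrac12\ell(u)\big)(m^ke)\Big), \qquad m, \ell \in V^*.\]
It has bidegree $(k,d)$, where $d=2$ in the first two cases and $d=1$ in the third. By the formula above it is annihilated by $\sum \ell_i\,\partial/\partial m_i$. For the action of $\fsl_2$ on pairs $(m,\ell)$, this makes $\beta$ a highest weight vector of weight $d-k<0$ in a finite dimensional module. So $\beta = 0$.

The elements $m^ke$ span $S^kV^* \otimes F$, and the elements $u \otimes \ell$ considered span $\fs$. Hence $\lambda \circ R(x) = 0$ for all $x$ in the simple algebra $\fs' = [\fs,\fs]$. For $x,y \in \fs'$ we have
 \[R([x,y]) - [R(x),R(y)] = \tfrac14\,\pi([x,y]).\]
So $\lambda \circ \pi(\fs') = 0$. As $S^kV^*$ is a non--trivial irreducible $\fs'$--module, $\lambda = 0$.
\end{proof}

\begin{proof2}{Theorem B}
Pass to a minimal reduction and assume that there is no projective connection. Since $T_X$ is indecomposable, the image $\fg$ of $\fk$ in $\fgl(V)$ is irreducible. By Theorem~\ref{main} there is an index $j$ with $C_j \not= S^kV^* \otimes F_j$. Case (a) is impossible for this $j$, as $V' = V^*$. So we are in case (b), and $\alpha \mapsto \Gamma_\alpha$ identifies $\Sigma_j$ with a submodule $\Sigma$ of $\fg^{(1)}$ not contained in $\iota(V^*)$. If $\fg$ is the isotropy algebra of a Hermitian symmetric space $M$ of rank $\ge 2$, then $P$ defines an $M$--structure, because $K$ is connected. By Theorem~\ref{cartan} it remains to exclude that $\fs = [\fg,\fg]$ is $\fsl(V)$ or $\fsp(V)$.

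In these cases $\Sigma \supset \fs^{(1)}$. Write $\fk_j$ as the direct sum of the simple ideal $\fs$ and its centralizer ${\mathfrak z}$. As an $\fs$--module, $V^* \otimes {\mathfrak z}$ is a sum of copies of $V^*$, whereas $\fs^{(1)}$ is irreducible and not isomorphic to $V^*$. Hence $\Sigma_j$ contains the subspace $\fs^{(1)} \subset V^* \otimes \fs$ itself. For $k \ge 3$, Lemma~\ref{span} contradicts the choice of $j$.

Let $k = 2$, with $T_X$ polystable and $c \not= 0$. Both properties persist on the cover. Suppose that $\Sigma \subset U$. Lemma~\ref{recover}, applied to $\alpha \mapsto \Gamma_\alpha$, gives $a_j = \mu(a(T_X))$ with $\mu_0$ taking values in $\Sigma_j$. Taking traces on $V$, we get $c = \nu(a(T_X))$ for a bundle map
 \[\nu: S^2\Omega^1_X \otimes T_X \lra \Omega^1_X \quad \mbox{with} \quad \nu_0 = 0.\]
By the theorem of Uhlenbeck and Yau, both bundles are Hermite--Einstein, with the same slope. So $\nu$ is parallel and its adjoint $\nu^*$ is holomorphic. Lemma~\ref{mult} gives $\tr(\nu^*\nu) = 0$. Hence $\nu = 0$ and $c = 0$, which is false.

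Therefore $\Sigma \not\subset U$, which forces $\fg = \fgl(V)$ and $\Sigma = S^2V^* \otimes V$. Write $\fk_j = \fgl(V) \oplus \fk'$. The ideal $\fk'$ acts trivially on $\Sigma \simeq \Sigma_j$. So the $\fk'$--components of the elements of $\Sigma_j$ are central, that is, they act on $F_j$ by scalars. Thus $\Sigma_j$ is the graph of an equivariant map $S^2V^* \otimes V \to V^* \otimes \KC\,\id_{F_j}$, necessarily a multiple of the trace. After adding this multiple of the trace to the representation of $\fgl(V)$ on $F_j$, we are in the last case of Lemma~\ref{span}. Again this contradicts the choice of $j$.

Finally let $X$ be K\"ahler, and let $X'$ be a finite \'etale cover with an $M$--structure, where $M = \PN{n}$ is allowed. Apply Theorem~\ref{unif}. A rational curve in $X$ lifts to $X'$. Then $X' \simeq M$, and $X' = X$ because $\chi(\O_M) = 1$. If $c_1(X) = 0$, then $X$ is covered by a torus, whose tangent bundle is decomposable. If $K_X$ is ample, then $X$ is covered by the domain dual to $M$.
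\end{proof2}

We conclude with the examples announced in the introduction.

\begin{example} \label{lines}
On $\PN{1}$ the $k$--th jet sequence of $\O(k-1)$ has a canonical splitting, because every $(k-1)$--jet extends to a unique global section. Let $M$ be an irreducible compact Hermitian symmetric space or the quadric surface, with its minimal polarization $\O(1)$. Let ${\cal C}_x$ be the variety of tangent directions of the lines through $x$. Restricting a $k$--jet to each of these lines and applying the splitting, we obtain a map
 \[J_k(\O(k-1))_x \lra H^0({\cal C}_x, \O(k)) \otimes \O(k-1)_x.\]
On $S^k\Omega^1_{M,x} \otimes \O(k-1)_x$ it is the restriction of polynomials to ${\cal C}_x$. This is onto: for $M$ irreducible by the Borel--Weil theorem, and for the quadric surface because ${\cal C}_x$ consists of two points. The linear isotropy group is reductive, so the kernel of the restriction has an invariant complement. This complement defines a direct summand of $J_k(\O(k-1))$, and
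 \[s_k(\O(k-1)) \ge h^0({\cal C}_x, \O(k)) > 0.\]

1.) For the hyperquadric of dimension $n \ge 2$, ${\cal C}_x$ is a quadric in $\PN{n-1}$ and $h^0({\cal C}_x, \O(k)) = d_k - d_{k-2}$. By Theorem~\ref{unif} there is no projective connection. Hence
 \[s_k(\O(k-1)^{\oplus r}) = r(d_k - d_{k-2}),\]
and the bound of Theorem~A is optimal.

2.) Suppose that $k-1$ is a multiple of the index of $M$. Then $\O(k-1)$ is a power of $K_M^{-1}$, and the construction is invariant under all automorphisms of $M$. Restricted to the dual domain, it descends to every smooth compact quotient. Together with Theorem~B and the fact that Fano manifolds are simply connected and contain rational curves, this proves the Corollary.

3.) Let $E = T_{\PN{n}}(k-2)$. On a line, $E$ maps onto the twisted normal bundle $\O(k-1)^{\oplus n-1}$. The same construction gives a map on $J_k(E)$ which, up to the twist, extends the quotient map from $S^kV^* \otimes V$ to $(S^kV^* \otimes V)/S^{k-1}V^*$. Hence $s_k(E) \ge nd_k - d_{k-1}$. For $k \ge 3$ this exceeds $n(d_k - d_{k-2})$. Nevertheless the sequence does not split, since $E$ is not a sum of copies of $\O(k-1)$ (\cite{JR1}). So the second inequality in Theorem~A cannot be weakened in general.
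\end{example}

\begin{example} \label{sharp}
1.) Let $X = X_1 \times \dots \times X_k$, and let $\partial_i$ be the differential along the $i$--th factor. The operator $\partial_1 \cdots \partial_k$ on $\O_X$ splits off the summand $\Omega^1_{X_1} \otimes \dots \otimes \Omega^1_{X_k}$ of $S^k\Omega^1_X$. Taking K3 surfaces for the $X_i$ and using Theorem~\ref{unif}, we see that Theorem~B fails without the hypothesis on $T_X$.

2.) Let $K_X$ be trivial. The operator $v \mapsto d({\rm div}\, v)$ from $T_X$ to $\Omega^1_X$ has order two, and its symbol is a non--zero multiple of the trace $S^2\Omega^1_X \otimes T_X \to \Omega^1_X$. Hence $s_2(T_X) \ge n$. A K3 surface is simply connected with stable tangent bundle, so for $k=2$ the condition $c_1(X) \not= 0$ is needed in Theorem~B.
\end{example}


\end{document}
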